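\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Correlating stochastic Volterra processes]{Correlating stochastic Volterra processes: well-posedness without pathwise uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of stochastic (Volterra) equations driven by correlated Brownian motions. We prove that equations which are well-posed in law one by one remain well-posed when they are coupled through any state dependent correlation matrix that is positive definite and locally H\"older continuous. The single equations may be degenerate and non-Markovian, and they need not be pathwise unique. In particular we obtain existence, uniqueness and stability for multi-asset models with rough Heston marginals and local correlation. Positive definiteness cannot be dropped, and H\"older continuity cannot be weakened to continuity.
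\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a single asset the law of an affine rough volatility model is well understood. It is determined by a Riccati equation, either of Volterra type \cite{ER19,ALP19} or on the level of a Markovian lift \cite{CT20,AE19a}. For several assets one wants rough variances that move together, and here the affine theory is restrictive. On $\R^d_+$ it requires independent drivers \cite{ALP19}. Matrix valued models have been built from jumps or from squares of Gaussian processes \cite{CT19}, while the existence condition for Volterra--Wishart equations in \cite{GO26} excludes singular kernels.

The usual way to build a multi-asset model is to keep the single-name models and to correlate their Brownian motions, possibly in a state dependent way (see e.g.~\cite{Lan10}). With constant correlation this is harmless if each component is a function of its own driver. Huber \cite{Hub26} and Neuman \cite{Neu26} have however shown that pathwise uniqueness fails for the rough Heston variance. It is therefore not clear that correlating two rough Heston models defines a model at all.

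In this article we show that it does, as a consequence of a general principle. Our guiding example is the system
\begin{equation}\label{eq:intro}
\begin{split}
V^i_t&=V^i_0+\int_0^tK_i(t-s)\Big(\kappa_i(\theta_i-V^i_s)\,ds+\nu_i\sqrt{V^i_s}\,dW^i_s\Big),\\
d\langle W^i,W^j\rangle_t&=\rho_{ij}(V_t)\,dt,\qquad i,j=1,\dots,d,
\end{split}
\end{equation}
with fractional kernels $K_i$. The covariances $\rho_{ij}\sqrt{V^iV^j}$ are neither affine nor polynomial nor Lipschitz. They are not elliptic either, and the boundary cannot be ignored, since $V^i_t$ has an atom at zero \cite{FGW26,BJ26}. To our knowledge uniqueness in law for \eqref{eq:intro} was open even for $d=2$ and constant $\rho_{12}\neq0$. The principle, made precise in Theorem \ref{thm:main}, reads:

\begin{quote}
\emph{If each of $d$ equations has a weak solution which is unique in law, then so has the system obtained by correlating their drivers through a positive definite, locally H\"older continuous function of the joint state.}
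\end{quote}

Earlier uniqueness theorems rest on analytic properties of the coefficients. Stroock and Varadhan \cite{SV79} need a continuous elliptic diffusion matrix. Bass and Perkins \cite{BP03} treat square-root diffusions on the orthant whose correlations vanish at the boundary. For singular kernels, the pathwise theorem of Mytnik and Salisbury \cite{MS15} does not reach the square root, and the weak uniqueness theorem of Hamaguchi \cite{Ham23} needs ellipticity and a modulus of continuity tied to the kernel. Han \cite{Han26} reaches every H\"older exponent for the scalar stochastic heat equation, again under ellipticity. Our proof uses no smoothing estimate for the single equations. All it takes from them is the martingale representation property.

Let us sketch the argument. Suppose first that $d=2$ and that the correlation is a constant $\rho$. Uniqueness in law for the $i$-th equation implies that every square integrable functional of its solution can be written as $F^i=\E[F^i]+\int f^i\,dW^i$. Hence
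\begin{equation}\label{eq:idea}
\E[F^1F^2]=\E[F^1]\,\E[F^2]+\rho\int_0^T\E[f^1_tf^2_t]\,dt .
\end{equation}
The difference of two joint laws is a bounded bilinear form on $L^2\times L^2$. By \eqref{eq:idea} its norm is at most $|\rho|$ times itself, so it vanishes if $|\rho|<1$. This contraction is related to the Wiener chaos iteration of Le Jan and Raimond \cite{LR02} and to Tsirelson's notion of noise sensitivity \cite{Tsi04}.

In general the argument fails for two reasons. A product of three $L^2$ variables need not be integrable, and multiplication by a H\"older function of all coordinates is not bounded for the norm in question. We remove both obstacles by extracting from the drivers a common noise which carries the correlation at the starting point, and by conditioning on its \emph{entire} path. Three observations then finish the proof. First, the representation property survives this conditioning. Second, the remaining drivers are nearly independent, so that the conditional joint law is a bounded multilinear form on $L^p\times\dots\times L^p$ with $p$ as close to $1$ as we like. Third, for such $p$ every H\"older function is a bounded multiplier. The second step is Neveu's proof of hypercontractivity \cite{Nev76} (see \cite{CDP15} for the multilinear Gaussian inequality), and the scheme of freezing, perturbing and localizing is that of \cite{SV79}.

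Our results are the following:
\begin{itemize}
\item existence, uniqueness in law and stability for correlated systems with prescribed marginal dynamics, in any dimension and for any H\"older exponent (Theorem \ref{thm:main});
\item counterexamples for singular and for merely continuous correlation matrices (Examples \ref{ex:singular} and \ref{ex:continuous});
\item well-posedness of \eqref{eq:intro} and of multi-asset rough Heston models whose correlations depend on all prices and variances (Corollary \ref{cor:heston});
\item for constant correlation, well-posedness when the rough variances also excite each other through a Lipschitz drift (Theorem \ref{thm:drift});
\item well-posedness when these degenerate components interact with a non-affine elliptic Volterra process, for instance a rough stochastic correlation (Theorem \ref{thm:elliptic}).
\end{itemize}
We do not treat jumps, and the diffusion coefficient of a degenerate component may not depend on the other components.

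The article is organized as follows. Section \ref{sec:not} fixes the notation. In Section \ref{sec:factors} we introduce factors and their couplings, and we show that well-posed Volterra equations define factors. Section \ref{sec:approx} contains the existence result and Section \ref{sec:unique} the uniqueness result. Section \ref{sec:concrete} applies both to rough volatility and covariance models.

\subsection{Notation and some facts from stochastic calculus}\label{sec:not}

The horizon $T<\infty$ is fixed. We write $|\cdot|$ for the Euclidean norm and the operator norm, $|\cdot|_\infty$ for the maximum norm, and $P[F]$ for $\int F\,dP$. Covariations of vector valued martingales are matrices, integrands are row vectors, and $(K*dZ)_t=\int_0^tK(t-s)\,dZ_s$. A Brownian motion always has identity covariance.

Filtrations are augmented when we integrate. On a path space we choose versions of predictable processes that are predictable for the raw filtration, so that they are non-anticipating functionals. We use three standard facts.

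\begin{itemize}
\item[(F1)] Stochastic integrals are limits of elementary ones. Identities between them therefore depend only on the joint law of the processes involved, and they persist in any larger filtration in which the integrator remains a martingale.
\item[(F2)] Let $M$ be a continuous vector valued local martingale on a path space with law $P$. If $P$ is the only probability $Q\ll P$ under which $M$ is a local martingale, then every $F\in L^2(P)$ is a constant plus a square integrable stochastic integral of $M$. This is the theorem of Jacod and Yor \cite{JY77}.
\item[(F3)] Let $Z$ be a Brownian motion and $N$ a continuous square integrable martingale for $(\mathcal F_t)$ with $\langle N,Z\rangle=0$. Then $N$ is a martingale for $(\mathcal F_t\vee\sigma(Z))$. Indeed, its product with $\exp(\mathrm i\int h\,dZ+\frac12\int|h|^2dt)$ is a martingale for every bounded deterministic $h$, and the terminal values of these exponentials are total in $L^2(\sigma(Z))$.
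\end{itemize}

\section{Factors and their couplings}\label{sec:factors}

We describe a single equation only through the joint law of its solution and its driver.

\subsection{Definitions and first properties}

Let $E\subset\R^k$ be closed. Denote by $\xi=(x,w)$ the coordinate process on $C([0,T];E\times\R^n)$ and by $(\mathcal B_t)$ its raw filtration.

\begin{definition}
A probability $P$ on $C([0,T];E\times\R^n)$ is a \emph{factor} with state space $E$ and $n$ drivers if $w$ is a $(\mathcal B_t)$-Brownian motion and every $F\in L^2(P)$ can be written as
\begin{equation}\label{eq:rep}
F=P[F]+\int_0^TD_tF\,dw_t
\end{equation}
with a square integrable predictable process $DF$.
\end{definition}

Under a factor $x_0$ is deterministic. If $F$ is $\mathcal B_t$-measurable, then $DF$ vanishes after $t$.

\begin{remark}\label{rem:enlarge}
Every continuous adapted functional of a Brownian motion defines a factor, but $x$ is \emph{not} required to be a function of $w$. A factor remains a factor if we append finitely many continuous adapted functionals to $x$, such as time, running maxima or moving averages.
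\end{remark}

From now on $P^1,\dots,P^d$ are factors with state spaces $E_i\subset\R^{k_i}$ and $n_i$ drivers. We put $E=\prod E_i$, $k=\sum k_i$ and $n=\sum n_i$. A \emph{correlation function} is a continuous map $\rho$ from $E$ to the positive semidefinite $n\times n$ matrices whose diagonal blocks of sizes $n_1,\dots,n_d$ are identity matrices.

\begin{definition}
A \emph{$\rho$-coupling} of $P^1,\dots,P^d$ is a continuous adapted process $(X,W)$ on some filtered probability space such that $\xi^i=(X^i,W^i)$ has law $P^i$ for each $i$, and $W$ is a martingale with
\[
\langle W\rangle_t=\int_0^t\rho(X_s)\,ds .
\]
\end{definition}

In a coupling each $W^i$ is a Brownian motion for the whole filtration. By (F1) the representation \eqref{eq:rep} holds in that filtration as well.

For $s<T$ we call $h=\xi|_{[0,s]}$ the \emph{history} and $(x_{s+t},w_{s+t}-w_s)_{t\le T-s}$ the \emph{shifted path}. Let $P^i_{h^i}$ be a regular conditional law of the shifted path given the history under $P^i$.

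\begin{lemma}\label{lem:condition}
Let $(X,W)$ be a $\rho$-coupling. For almost every history $h=(h^1,\dots,h^d)$ the laws $P^i_{h^i}$ are factors, and the conditional law of the shifted path given $h$ is the law of a $\rho$-coupling of them.
\end{lemma}

\begin{proof}
The martingale properties of $W$ and $WW^\top-\int\rho(X)\,dt$ pass to almost every conditional law, see \cite[Theorem 1.2.10]{SV79}. For bounded $F$ we have
\begin{equation}\label{eq:condrep}
F(\xi^i)=P^i[F\,|\,\mathcal B_s](\xi^i)+\int_s^TD_tF(\xi^i)\,dW^i_t .
\end{equation}
Conditioning on the joint history shows that the $i$-th conditional marginal is $P^i_{h^i}$.

Now let $F$ run through a countable algebra of bounded functions that generates the Borel $\sigma$-field. For each $F$ choose elementary integrands converging to $DF$ with summable $L^2$ errors. Then integrands and integrals converge in $L^2$ under almost every conditional law, so \eqref{eq:condrep} holds there for all these $F$. They are total in $L^2$ of every probability, whence $P^i_{h^i}$ is a factor.
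\end{proof}

\subsection{Stochastic Volterra equations as factors}

Consider
\begin{equation}\label{eq:SVE}
X=g+K*\big(b(X)\,dt+\sigma(X)\,dW\big)
\end{equation}
for continuous adapted processes with values in a closed subset of $\R^k$. Here $g$ is continuous, and $b,\sigma$ are Borel and locally bounded. The kernel $K\in L^2([0,T];\R^{k\times k})$ is assumed to have a resolvent of the first kind, that is, a measure $L$ with $K*L=L*K=I$. This covers It\^o equations and diagonal matrices of fractional kernels. We call \eqref{eq:SVE} \emph{well-posed} if it has a weak solution and the law of $X$ is unique.

For It\^o equations the first assertion of the next proposition is Cherny's theorem \cite{Che02}.

\begin{proposition}\label{prop:factor}
If \eqref{eq:SVE} is well-posed, then the law of $(X,W)$ is the same for all weak solutions, and it is a factor.
\end{proposition}

\begin{proof}
Put $M(x)=L*(x-g)-\int_0^\cdot b(x_s)\,ds$. By the stochastic Fubini theorem, as in \cite[Lemma 2.6]{ALP19}, Equation \eqref{eq:SVE} is equivalent to $M(X)=\int\sigma(X)\,dW$.

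Let $P_X$ be the law of $X$, and suppose that $M$ is a local martingale under $Q\ll P_X$. Its covariation is still $\int\sigma\sigma^\top dt$, so on an extension it is an integral of $\sigma$ against a Brownian motion. Hence $Q=P_X$. By (F2), for each $F\in L^2(P_X)$ there is a predictable functional $f$ such that
\[
F(X)=P_X[F]+\int_0^T f_t(X)\,dW_t
\]
in every weak solution.

Let $h$ be bounded and deterministic, and put $G_t=\exp(\mathrm i\int_0^th\,dW+\frac12\int_0^t|h|^2ds)$. If $F$ depends only on the path up to time $t$, then
\[
\E[F(X)G_t]=P_X[F]+\mathrm i\int_0^t\E[f_s(X)h_s^\top G_s]\,ds .
\]
Let $\delta(t)$ be the supremum, over such $F$ of norm at most one, of the modulus of the difference between the left hand sides for two solutions. The function $\delta$ is bounded and nondecreasing, and the Cauchy--Schwarz inequality gives $\delta(t)^2\le\int_0^t|h_s|^2\delta(s)^2ds$. Thus $\delta=0$, and the law $P$ of $(X,W)$ is unique.

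If $w$ is a local martingale under $Q\ll P$, then it is a Brownian motion and $M(x)=\int\sigma(x)\,dw$ still holds. So $Q=P$, and (F2) yields \eqref{eq:rep}.
\end{proof}

\section{Approximation and existence}\label{sec:approx}

Since the marginals are prescribed, tightness is automatic and existence needs no further assumption on $\rho$.

\begin{lemma}\label{lem:compact}
Let $\rho$ be a correlation function, and let $(X^N,W^N)$ be continuous adapted processes with values in $E\times\R^n$ such that
\begin{enumerate}
\item $W^N$ is a martingale and each block $W^{N,i}$ is a Brownian motion;
\item the law of $(X^{N,i},W^{N,i})$ converges weakly to $P^i$ for each $i$;
\item $\langle W^N\rangle_t-\int_0^t\rho(X^N_s)\,ds\to0$ in probability for each $t$.
\end{enumerate}
Then the sequence is tight, and every limit point is the law of a $\rho$-coupling.
\end{lemma}

\begin{proof}
Tightness follows from (ii). The entries of $\rho$ and $\langle W^N\rangle$ are bounded, and the moments of $W^N_t$ are bounded in $N$. We may therefore test the increments of $W^N$ and of $W^N(W^N)^\top-\int\rho(X^N)\,dt$ against bounded continuous functions of the past and pass to the limit.
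\end{proof}

\begin{proposition}\label{prop:existence}
For every correlation function $\rho$ there exists a $\rho$-coupling.
\end{proposition}

\begin{proof}
We freeze $\rho$ along the grid $t_l=lT/N$ and use the conditional product of Yamada and Watanabe \cite{YW71} on each interval. Suppose that $(X,W)$ has been constructed on $[0,t_l]$ with the right marginals. Continue $W$ on $[t_l,t_{l+1}]$ by $\rho(X_{t_l})^{1/2}$ times an independent Brownian motion. The new increments of $W^i$ form a Brownian motion independent of the past. Hence
\[
\big(X^i|_{[0,t_l]},\,W^i|_{[0,t_{l+1}]}\big)
\]
has the same law as under $P^i$. Draw $X^i|_{[t_l,t_{l+1}]}$ from its $P^i$-conditional law given this pair, conditionally independently in $i$. The marginals are then right on $[0,t_{l+1}]$.

Let $t\in[t_l,t_{l+1}]$. Under $P^i$ the increments of $w$ after $t$ are independent of $\mathcal B_t$. The conditional law of $X^i|_{[t_l,t]}$ used above therefore depends on $W^i$ only through $W^i|_{[0,t]}$. So, given the history at $t_l$, the increments of $W$ on $[t,t_{l+1}]$ are independent of $(X,W)|_{[0,t]}$. It follows that $W$ is a martingale for the joint filtration, with $d\langle W\rangle_t=\rho(X_{t_l})\,dt$ on $[t_l,t_{l+1}]$.

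By tightness the frozen covariation satisfies (iii) of Lemma \ref{lem:compact} as $N\to\infty$, and the lemma applies.
\end{proof}

\section{Uniqueness of couplings}\label{sec:unique}

\begin{assumption}\label{ass:rho}
The correlation function $\rho$ satisfies the following conditions:
\begin{enumerate}
\item $\rho(x)$ is positive definite for every $x\in E$;
\item on each bounded subset of $E$, $\rho$ is H\"older continuous of some positive order.
\end{enumerate}
\end{assumption}

We begin with a single factor $P$ with $m$ drivers, and we condition it on a noisy observation of its driver. Fix $\eps\in(0,1)$ and an $m\times n$ matrix $a$ with $aa^\top=(1-\eps)I$. Let $Q$ be the law of $(\xi,z)$, where $\xi=(x,w)$ has law $P$ and
\[
z=a^\top w+(I-a^\top a)^{1/2}w'
\]
for an independent Brownian motion $w'$. On the path space of $(\xi,z)$ put
\[
\mathcal H_t=\sigma(\xi_s,z_s:s\le t),\qquad\mathcal G_t=\mathcal H_t\vee\sigma(z),\qquad B=\eps^{-1/2}(w-az).
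\]
Then $B$ and $z$ are orthogonal $(\mathcal H_t)$-Brownian motions. By (F3), $B$ is also a $(\mathcal G_t)$-Brownian motion. Using a regular conditional law given $z$, we write
\[
\|F\|_{p,z}=Q\big[\,|F|^p\,\big|\,z\big]^{1/p}.
\]

\begin{lemma}\label{lem:quenched}
\begin{enumerate}
\item On any filtered probability space let $(X,W)$ be adapted with law $P$, and let $W$ and $Z$ be Brownian motions with $\langle W,Z\rangle_t=at$. Then $((X,W),Z)$ has law $Q$.
\item For every $F\in L^2(Q)$ there is a square integrable $(\mathcal G_t)$-predictable $\psi$ with
\begin{equation}\label{eq:quenched}
\varphi_t:=Q[F\,|\,\mathcal G_t]=Q[F\,|\,z]+\int_0^t\psi_s\,dB_s .
\end{equation}
\item For $p\in(1,2]$ there is a constant $c_p$, depending only on $p$, such that for almost every $z$
\begin{equation}\label{eq:cotype}
\|\varphi_t\|_{p,z}\le\|F\|_{p,z},\qquad\int_0^T\|\psi_t\|_{p,z}^2\,dt\le c_p^2\,\|F\|_{p,z}^2 .
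\end{equation}
\end{enumerate}
\end{lemma}

\begin{remark}
Part (ii) says that, once $z$ is known, all martingales are driven by $B$. This holds although $\xi$ need not be a function of $(B,z)$, and it is here that $\eps>0$ is essential.
\end{remark}

\begin{proof}
For (i), note that $W'=(I-a^\top a)^{-1/2}(Z-a^\top W)$ is a Brownian motion orthogonal to $W$. By \eqref{eq:rep} and (F3) we get $\E[F(X,W)\,|\,W']=P[F]$ for all bounded $F$. So $W'$ is independent of $(X,W)$.

For (ii), let $\mathcal S\subset L^2(Q)$ be the closed subspace of all variables $y(z)+\int_0^T\psi\,dB$ with square integrable $y$ and square integrable $(\mathcal G_t)$-predictable $\psi$. It is stable under multiplication by bounded functions of $z$. By truncation it is stable under multiplication by any function of $z$, as long as the product lies in $L^2$. Put $\mathcal S_t=\mathcal S\cap L^2(\mathcal H_t)$ and
\[
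\vartheta=\sup\big\{\operatorname{dist}(F(\xi),\mathcal S_t):\ t\le T,\ F\in L^2(\mathcal B_t,P),\ \|F\|_2\le1\big\}\le1 .
\]
For such $t$ and $F$, Equation \eqref{eq:rep} reads
\[
F=P[F]+\sqrt\eps\int_0^tDF\,dB+\int_0^tDF\,a\,dz .
\]
The first two terms lie in $\mathcal S_t$. For the third, approximate $DF$ by an elementary process $f=\sum_lf_l1_{(s_l,s_{l+1}]}$ on $[0,t]$ with $\mathcal B_{s_l}$-measurable $f_l$. Let $Y_l$ be the entrywise projection of $f_l$ onto $\mathcal S_{s_l}$. The sum $\sum_lY_la(z_{s_{l+1}}-z_{s_l})$ is square integrable and $\mathcal H_t$-measurable, so it lies in $\mathcal S_t$. By the It\^o isometry for $(\mathcal H_t)$, its squared distance to $\int fa\,dz$ is
\[
(1-\eps)\sum_l\|f_l-Y_l\|_2^2\,(s_{l+1}-s_l)\le(1-\eps)\,\vartheta^2\int_0^t\|f_s\|_2^2\,ds .
\]
Letting $f\to DF$ gives $\vartheta^2\le(1-\eps)\vartheta^2$, that is, $\vartheta=0$. Hence $\mathcal S$ contains all products of a bounded function of $\xi$ and a bounded function of $z$, and so $\mathcal S=L^2(Q)$.

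The first bound in (iii) is Jensen's inequality. Since $p\le2$, Minkowski's integral inequality gives
\[
\Big(\int_0^T\|\psi_t\|_{p,z}^2\,dt\Big)^{1/2}\le\Big\|\Big(\int_0^T|\psi_t|^2\,dt\Big)^{1/2}\Big\|_{p,z}.
\]
The second bound now follows from the inequalities of Burkholder--Davis--Gundy and Doob, applied to $1_\Gamma(\varphi-\varphi_0)$ for $\Gamma\in\sigma(z)$.
\end{proof}

We can now prove uniqueness until the state leaves a small cube. Let $x_0\in E$ be the starting point. For $r>0$ put
\[
\zeta_i=\inf\{t:|x^i_t-x^i_0|_\infty\ge r\},\qquad\zeta=\min_i\zeta_i,\qquad\inf\emptyset=\infty .
\]

\begin{proposition}\label{prop:local}
Let $\eps\in(0,1)$, $\gamma\in(0,1]$ and $\Lambda>0$. There is $r\in(0,1]$, depending only on $\eps,\gamma,\Lambda,k,n$, with the following property. Suppose that $\rho$ is positive definite, that $\rho(x_0)\ge\eps I$, and that
\[
|\rho(x)-\rho(y)|\le\Lambda|x-y|_\infty^\gamma
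\]
for all $x,y\in E$ within $|\cdot|_\infty$-distance one of $x_0$. Then the laws of any two $\rho$-couplings agree on $\Gamma\cap\{t<\zeta\}$, for every $t\le T$ and every event $\Gamma$ determined by the path up to time $t$.
\end{proposition}

\begin{proof}
Choose $p\in(1,2]$ with $k(1-1/p)\le\gamma/2$, and put $c_\gamma=\sum_{l\ge1}2^{\gamma-l\gamma/2}$. Then choose $r$ so small that $\delta:=\Lambda(2r)^\gamma/\eps$ satisfies
\begin{equation}\label{eq:delta}
\delta\le p-1,\qquad n^2c_p^2c_\gamma\,\delta\le\tfrac12 .
\end{equation}
Define
\[
C(x)=\eps^{-1}\big(\rho(x)-\rho(x_0)\big),\qquad A=(\rho(x_0)-\eps I)^{1/2}.
\]
The diagonal blocks of $C$ vanish, and $|C(x)|\le\delta$ if $|x-x_0|_\infty\le r$. The $i$-th block row $a_i$ of $A$ satisfies $a_ia_i^\top=(1-\eps)I$. Let $Q^i$ be the law associated above with $P^i$ and $a_i$. Norms of functionals of $(\xi^i,z)$ are taken under $Q^i$. None of these objects depends on the coupling.

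\emph{Step 1: the common noise.} Take a coupling with filtration $(\mathcal F_t)$ and adjoin an independent $n$-dimensional Brownian motion $W'$. Write $\rho_t=\rho(X_t)$. Up to $\zeta$ we have $\rho_t-A^2=\eps(I+C(X_t))\ge0$, and therefore $A\rho_t^{-1}A\le I$. Set $Z_0=0$ and
\[
dZ_t=A\rho_t^{-1}dW_t+(I-A\rho_t^{-1}A)^{1/2}dW'_t\quad(t\le\zeta),\qquad dZ_t=dW'_t\quad(t>\zeta).
\]
Then $Z$ is a Brownian motion and $\langle W,Z\rangle_t=A\,(t\wedge\zeta)$. The martingale
\[
B_t=\eps^{-1/2}(W_{t\wedge\zeta}-AZ_{t\wedge\zeta})
\]
satisfies
\begin{equation}\label{eq:B}
\langle B,Z\rangle=0,\qquad d\langle B\rangle_t=1_{\{t<\zeta\}}(I+C(X_t))\,dt .
\end{equation}
By (F3) it is a martingale for $(\mathcal F_t\vee\sigma(Z))$, and we work in this filtration from now on.

Let $F$ be a bounded functional of $(\xi^i,z)$, with $\varphi,\psi$ as in \eqref{eq:quenched}. We claim that
\begin{equation}\label{eq:transfer}
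\varphi_{t\wedge\zeta}(\xi^i,Z)=\varphi_0(Z)+\int_0^t\psi_s(\xi^i,Z)\,dB^i_s .
\end{equation}
Let $Z^{(i)}$ agree with $Z$ up to $\zeta$ and continue by $a_i^\top dW^i+(I-a_i^\top a_i)^{1/2}dW'$. It is an $(\mathcal F_t)$-Brownian motion with $\langle W^i,Z^{(i)}\rangle_t=a_it$ on all of $[0,T]$. By Lemma \ref{lem:quenched}(i), $(\xi^i,Z^{(i)})$ has law $Q^i$. So \eqref{eq:quenched}, (F1) and (F3) give \eqref{eq:transfer} with $Z^{(i)}$ in place of $Z$.

Given $\mathcal F_{\zeta\wedge T}$, both $Z$ and $Z^{(i)}$ continue as Brownian motions. Hence they have the same joint law with the stopped path $(X,W)_{\cdot\wedge\zeta}$, and \eqref{eq:transfer} follows from (F1). For the same reason, a $Q^i$-almost sure identity holds for $(\xi^i,Z)$ on any event on which it involves $\xi^i$ only up to time $\zeta$.

\emph{Step 2: a multilinear bound.} Let $\mathcal A^i_t$ be the set of measurable functionals $F(\xi^i,z)$ which depend on $\xi^i$ only up to time $t$ and vanish on $\{\zeta_i\le t\}$. For $F^i\in\mathcal A^i_t$ put
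\[
\mathcal N(F^1,\dots,F^d)=\int\prod_{i=1}^d\|F^i\|_{p,z}\ \mathbb W(dz),
\]
where $\mathbb W$ is Wiener measure. We show that
\begin{equation}\label{eq:hyper}
\E\prod_i|F^i(\xi^i,Z)|\le\mathcal N(F^1,\dots,F^d).
\end{equation}
By monotone convergence we may take the $F^i$ bounded. Fix $\eta>0$, and let $N^i$ be the martingale \eqref{eq:transfer} for the functional $\eta+|F^i|^p$. Write $dN^i=N^iu^i\,dB^i$ and $u=(u^1,\dots,u^d)$. By It\^o's formula and \eqref{eq:B}, the bounded process $U=\prod_i(N^i)^{1/p}$ has drift
\[
1_{\{s<\zeta\}}\frac{U_s}{2p^2}\,u_s\big(I+C(X_s)-pI\big)u_s^\top\le0 .
\]
Thus $\E[U_t]\le\E[U_0]$. On $\{t<\zeta\}$ we have $\prod|F^i|\le U_t$, and off this event $\prod|F^i|=0$. Letting $\eta\to0$ gives \eqref{eq:hyper}.

Now take two couplings. For a functional $G$ of $(\xi^1,\dots,\xi^d,z)$ let $\Delta[G]$ be the difference of its expectations under them. Let $\mathsf D$ be the smallest constant such that
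\begin{equation}\label{eq:D}
\Big|\Delta\Big[\prod_iF^i\Big]\Big|\le\mathsf D\,\mathcal N(F^1,\dots,F^d)
\end{equation}
for all $t$ and all bounded $F^i\in\mathcal A^i_t$. By \eqref{eq:hyper} we have $\mathsf D\le2$. By truncation and dominated convergence, \eqref{eq:D} holds whenever $\mathcal N(F^1,\dots,F^d)<\infty$. We shall prove that $\mathsf D\le\mathsf D/2$.

\emph{Step 3: H\"older functions are multipliers.} Let $c$ be an entry of $C$, and let $G^i\in\mathcal A^i_s$ with $\mathcal N(G^1,\dots,G^d)<\infty$. Then
\begin{equation}\label{eq:mult}
\Big|\Delta\Big[c(x_s)\prod_iG^i\Big]\Big|\le c_\gamma\,\delta\,\mathsf D\,\mathcal N(G^1,\dots,G^d).
\end{equation}
To see this, split $x_0+[-r,r)^k$ into $2^{lk}$ equal cubes. On each cube that meets $E$ let $c_l$ be the value of $c$ at some point of $E$ in that cube, with $c_0=c(x_0)=0$. On the part of $E$ inside the large cube, $c_l\to c$ uniformly and $|c_l-c_{l-1}|\le\delta2^{-(l-1)\gamma}$.

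Each cube of generation $l$ is a product $J_1\times\dots\times J_d$ with $J_i\subset\R^{k_i}$, and $G^i1_{\{x^i_s\in J_i\}}\in\mathcal A^i_s$. By H\"older's inequality for sums,
\[
\sum_{J_i}\big\|G^i1_{\{x^i_s\in J_i\}}\big\|_{p,z}\le2^{lk_i(1-1/p)}\|G^i\|_{p,z}.
\]
Applying \eqref{eq:D} on each cube and summing, we get
\[
\Big|\Delta\Big[(c_l-c_{l-1})(x_s)\prod_iG^i\Big]\Big|\le\delta\,2^{-(l-1)\gamma}\,2^{lk(1-1/p)}\,\mathsf D\,\mathcal N(G^1,\dots,G^d).
\]
By the choice of $p$, summation over $l\ge1$ gives \eqref{eq:mult}.

\emph{Step 4: the contraction.} Let $F^i\in\mathcal A^i_t$ be bounded, with $\varphi^i,\psi^i$ as in \eqref{eq:quenched}. Under $Q^i$ we have $\varphi^i_t=F^i$, and optional sampling gives $\varphi^i_{\zeta_i}=0$ on $\{\zeta_i\le t\}$. By the end of Step 1, $\prod_i\varphi^i_{t\wedge\zeta}=\prod_iF^i$ in each coupling. The $\varphi^i$ are bounded, so \eqref{eq:B}, \eqref{eq:transfer} and the product rule yield
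\[
\E\prod_iF^i=\int\prod_i\varphi^i_0\,d\mathbb W+\sum_{i<j}\int_0^t\E\Big[1_{\{s<\zeta\}}\,\psi^i_s\,C^{ij}(X_s)\,(\psi^j_s)^\top\prod_{l\neq i,j}\varphi^l_s\Big]ds,
\]
where $C^{ij}$ are the blocks of $C$. The first term is the same for both couplings.

Since $1_{\{s<\zeta\}}=\prod_l1_{\{s<\zeta_l\}}$, the rest consists, for almost every $s$, of at most $n^2$ terms of the form treated in Step 3. For each of them \eqref{eq:cotype} and the Cauchy--Schwarz inequality give
\[
\int_0^t\|\psi^i_s\|_{p,z}\|\psi^j_s\|_{p,z}\prod_{l\ne i,j}\|\varphi^l_s\|_{p,z}\,ds\le c_p^2\prod_l\|F^l\|_{p,z}.
\]
Integrating over $z$ and using \eqref{eq:mult} and \eqref{eq:delta}, we obtain
\[
\mathsf D\le n^2c_p^2c_\gamma\delta\,\mathsf D\le\mathsf D/2 .
\]
Hence $\mathsf D=0$. The choice $F^i=1_{\Gamma_i}1_{\{t<\zeta_i\}}$ with $\Gamma_i\in\mathcal B_t$ and a monotone class argument finish the proof.
\end{proof}

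We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $P^1,\dots,P^d$ be factors and let $\rho$ satisfy Assumption \ref{ass:rho}.
\begin{enumerate}
\item There exists a $\rho$-coupling $(X,W)$, and its law is unique.
\item For each $s<T$ and almost every history $h$, the conditional law of the shifted path is the law of the unique $\rho$-coupling of $P^1_{h^1},\dots,P^d_{h^d}$.
\item Let $P^{i,N}$ be factors with state spaces $E_i$ that converge weakly to $P^i$, and let $\rho^N$ be correlation functions that converge to $\rho$ locally uniformly. Then any $\rho^N$-couplings of $P^{1,N},\dots,P^{d,N}$ converge in law to $(X,W)$. So does the scheme with frozen correlation from the proof of Proposition \ref{prop:existence}.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that each factor has a Markovian lift $\lambda^i$, such as the measure valued or forward curve lifts of \cite{CT20,AE19a}. By this we mean an adapted functional such that $P^i_{h^i}$ depends on $h^i$ only through $\lambda^i_s$, and $\lambda^i_{s+t}$ is a function of $\lambda^i_s$ and the shifted path. Then (ii) shows that $(\lambda^1,\dots,\lambda^d)$ is a Markov process. Correlation thus requires no new state variables. By (iii), approximations such as the multifactor schemes of \cite{AE19b} need only be shown to converge one component at a time, jointly with its driver.
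\end{remark}

\begin{proof}
Existence is Proposition \ref{prop:existence}. Let $\mathbb P$ and $\mathbb P'$ be the laws of two couplings, and fix $R>0$. By compactness, the constants $\eps,\gamma,\Lambda$ in Proposition \ref{prop:local} can be chosen uniformly for all starting points in $E$ with $|x_0|_\infty\le R$. Let $r$ be the corresponding radius. With $t_l=lT/N$ put
\[
\Omega_l=\Big\{|x_{t_j}|_\infty\le R\text{ and }\sup_{t\in[t_j,t_{j+1}]}|x_t-x_{t_j}|_\infty<r\text{ for all }j<l\Big\}.
\]
We claim that $\mathbb P$ and $\mathbb P'$ agree on all subsets of $\Omega_l$ that are determined by the history at $t_l$. This is clear for $l=0$. Suppose that it holds for $l$. By Lemma \ref{lem:condition}, for almost every history in $\Omega_l$ the two conditional laws of the shifted path are $\rho$-couplings of the same factors. Proposition \ref{prop:local} with $t=T/N$ gives the claim for $l+1$.

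Consequently $|\mathbb P(\Gamma)-\mathbb P'(\Gamma)|\le\mathbb P(\Omega_N^c)$ for every Borel set $\Gamma$. Since paths are uniformly continuous,
\[
\limsup_{N\to\infty}\mathbb P(\Omega_N^c)\le\mathbb P\big(\sup_t|x_t|_\infty>R\big),
\]
and the right hand side tends to zero as $R\to\infty$. This proves (i).

Assertion (ii) follows from (i) and Lemma \ref{lem:condition}, and (iii) follows from (i) and Lemma \ref{lem:compact}.
\end{proof}

Neither part of Assumption \ref{ass:rho} can be omitted.

\begin{example}\label{ex:singular}
Let $P^1=P^2$ be the law of a rough Heston variance with positive parameters and its driver, and let $\rho_{12}\equiv1$. By \cite[Theorem 1.2]{Hub26} or \cite[Theorem 1.1]{Neu26} there are two solutions $V,V'$ with the same Brownian motion and $\mathbb P(V\ne V')>0$. Then $(V,V)$ and $(V,V')$ give couplings with different laws. So for a constant $\rho_{12}\in(-1,1]$, uniqueness holds if and only if $\rho_{12}<1$.
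\end{example}

\begin{example}\label{ex:continuous}
In the spirit of Tsirelson's equation \cite{Tsi75}, we let the correlation remember one bit from time $0+$. Let $T=1$, $d=2$, $n_1=n_2=1$ and $I_l=[2^{-l-1},2^{-l}]$ for $l\geq0$. Let $\chi_l$ be continuous, positive in the interior of $I_l$, zero elsewhere, and bounded by $2^{-l-1}$.

Suppose that $W^1$ and $W^2$ have correlation $e\chi_{l+1}$ on $I_{l+1}$, where $e\in\{0,1\}$. Let $s^i_l$ be the vector of signs of the increments of $W^i$ along a uniform partition of $I_{l+1}$. If the partition is fine enough, the law of large numbers provides a test $e_l(s^1_l,s^2_l)\in\{0,1\}$ that returns $e$ with probability at least $1-2^{-l-3}$. Label the sign vectors by distinct numbers $q_l(s)\in[1,2]$, and define factors by
\[
X^i_t=\Big(t,\ \sum_l\chi_l(t)\,q_l(s^i_l)\Big).
\]
On the compact set of possible values of $(X^1_t,X^2_t)$, the formula
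\[
\rho_{12}=\sum_l\chi_l(t)\,e_l(s^1_l,s^2_l)
\]
defines a continuous function with values in $[0,1/2]$. Extend it continuously to $\R^4$ with the same bounds.

Now use correlation zero before $I_N$, correlation $e\chi_N$ on $I_N$, and $\rho_{12}(X)$ afterwards. The closed event $\{\rho_{12}(X)=e\chi_0\text{ on }I_0\}$ has probability at least $3/4$. By Lemma \ref{lem:compact} we obtain, as $N\to\infty$, a $\rho$-coupling with the same property. The couplings for $e=0$ and $e=1$ have different laws, although $\rho$ is continuous and $\rho\ge I/2$.
\end{example}

\section{Concrete specifications}\label{sec:concrete}

We now return to Volterra equations. In Corollary \ref{cor:heston} and in Section \ref{sec:excite} the kernels are
\[
K_i(t)=\frac{t^{\alpha_i-1}}{\Gamma(\alpha_i)},\qquad\alpha_i\in(\tfrac12,1).
\]

\subsection{Local correlation models with prescribed marginals}

\begin{theorem}\label{thm:volterra}
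For $i=1,\dots,d$ let $(g^i,K^i,b^i,\sigma^i)$ be the data of a well-posed equation \eqref{eq:SVE}, and let $\rho$ satisfy Assumption \ref{ass:rho}. Let $\eta$ be an $\R^n$-valued predictable functional of $X$ such that $\rho(X)^{-1}\eta$ is bounded. Then the system
\[
X^i=g^i+K^i*\big(b^i(X^i)\,dt+\sigma^i(X^i)(\eta^i\,dt+dW^i)\big),\qquad d\langle W\rangle_t=\rho(X_t)\,dt,
\]
where $W$ is a continuous martingale starting at zero, has a weak solution. The law of $(X,W)$ is unique.
\end{theorem}

\begin{proof}
For $\eta=0$, Proposition \ref{prop:factor} and (F1) identify the weak solutions with the $\rho$-couplings of the associated factors, and Theorem \ref{thm:main} applies.

In general put $\widetilde W=W+\int\eta\,dt$. By Girsanov's theorem, solutions correspond to solutions $(X,\widetilde W)$ for $\eta=0$. The density is the stochastic exponential of $\int(\rho(X)^{-1}\eta)^\top d\widetilde W$, which is a functional of $(X,\widetilde W)$.
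\end{proof}

Let $W^i=(W^{i,1},W^{i,2})$, and consider $d$ rough Heston models
\begin{equation}\label{eq:heston}
\begin{split}
dS^i_t&=S^i_t\sqrt{V^i_t}\,\Big(\ell_i\,dW^{i,1}_t+\sqrt{1-\ell_i^2}\,dW^{i,2}_t\Big),\\
V^i&=V^i_0+K_i*\big(\kappa_i(\theta_i-V^i)\,dt+\nu_i\sqrt{V^i}\,dW^{i,1}\big),
\end{split}
\end{equation}
with $S^i_0>0$, $V_0^i,\kappa_i,\theta_i,\nu_i\ge0$ and $\ell_i\in[-1,1]$.

\begin{corollary}\label{cor:heston}
Let $\rho$ be a correlation function of $(t,\log S,V)$ that satisfies Assumption \ref{ass:rho}. Then \eqref{eq:heston} with $d\langle W\rangle_t=\rho(t,\log S_t,V_t)\,dt$ has a weak solution with $V\in\R^d_+$, and its law is unique. Each pair $(S^i,V^i)$ has the law of the single-name model. Likewise \eqref{eq:intro} is well-posed for every $\rho$ on $\R^d_+$ that satisfies Assumption \ref{ass:rho}.
\end{corollary}

\begin{proof}
The equations for $V^i$ and for $(\log S^i,V^i)$ are of the form \eqref{eq:SVE}. They are well-posed by \cite[Theorems 6.1 and 7.1]{ALP19}. Apply Proposition \ref{prop:factor}, append time as in Remark \ref{rem:enlarge}, and use Theorem \ref{thm:main}.
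\end{proof}

The instantaneous covariance of the returns is thus a positive semidefinite process with rough Heston diagonal entries. The affine transform formula remains valid for each asset, whatever $\rho$ is.

\begin{example}
Theorem \ref{thm:volterra} also applies to classical diffusions. Let $\sigma_i$ be Borel functions on $\R$ that are bounded and bounded away from zero. The scalar equations $dX^i=\sigma_i(X^i)\,dW^i$ are well-posed by \cite{ES85}. Hence the martingale problem for the diffusion matrix
\[
\sigma_i(x_i)\,\rho_{ij}(x)\,\sigma_j(x_j)
\]
is well-posed in every dimension. For general measurable elliptic matrices uniqueness fails in dimension three \cite{Nad97}.
\end{example}

\subsection{Mutually exciting rough variances}\label{sec:excite}

The interaction drift in Theorem \ref{thm:volterra} vanishes where $\sigma^i$ does. For constant correlation we can remove this restriction, and so correlate the affine square-root processes on $\R^d_+$.

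\begin{theorem}\label{thm:drift}
Let $b:\R^d_+\to\R^d$ be Lipschitz with $b_i(v)\ge0$ whenever $v_i=0$. Let $V_0\in\R^d_+$, and let $\rho$ be a constant positive definite correlation matrix. Then
\[
V^i=V^i_0+K_i*\big(b_i(V)\,dt+\nu_i\sqrt{V^i}\,dW^i\big),\qquad\langle W\rangle_t=\rho\,t,
\]
has a continuous $\R^d_+$-valued weak solution, and the law of $V$ is unique.
\end{theorem}

We need two scalar facts, both variants of arguments in \cite{ALP19}. We use freely that coefficients of linear growth give bounded moments and H\"older bounds, see \cite[Lemmas 2.4 and 3.1]{ALP19}.

\begin{lemma}\label{lem:scalar}
Let $K$ be a fractional kernel of order $\alpha\in(\frac12,1)$.
\begin{enumerate}
\item Let $U=U_0+K*(\mu\,dt+\varsigma\,dW)$ be continuous, with $U_0\ge0$ and locally bounded adapted $\mu,\varsigma$. If $\mu\ge0$ and $\varsigma=0$ on $\{U<0\}$, then $U\ge0$.
\item For continuous $g$ and $\kappa\ge0$, all continuous nonnegative solutions of $U=g+K*(-\kappa U\,dt+\nu\sqrt U\,dW)$ have the same law.
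\end{enumerate}
\end{lemma}

\begin{proof}
The probability density $\pi_y(u)=\frac{\sin\pi\alpha}{\pi}\frac{y^\alpha}{u^\alpha(y+u)}$ on $(0,\infty)$ satisfies $K*\pi_y=K(y+\cdot)$. For $s<t$ the stochastic Fubini theorem therefore gives
\begin{equation}\label{eq:restart}
U_t=U_0+\int_0^s\pi_{t-s}(u)(U_{s-u}-U_0)\,du+\int_s^tK(t-u)(\mu_u\,du+\varsigma_u\,dW_u).
\end{equation}
So almost surely, $U_t\ge\min_{[0,s]}U$ for all rational $s<t$ such that $U<0$ on $[s,t]$. If the minimum of $U$ on $[0,T]$ were negative, this would fail near the first time at which it is attained. This proves (i).

For (ii), let $f\le0$ be continuous. By \cite[Lemma 6.3]{ALP19} the equation
\[
\psi=K*\chi,\qquad\chi=f-\kappa\psi+\tfrac12\nu^2\psi^2,
\]
has a solution $\psi\le0$. It is bounded because $\psi\ge K*f$. Convolving the equation for $U$ with $\chi$ shows that
\[
\exp\big((f*U)_T-(\chi*g)_T\big)
\]
is the terminal value of the stochastic exponential of $\int\psi(T-s)\nu\sqrt{U_s}\,dW_s$. Stop this exponential when $U$ first exceeds $N$, and use it as a density. Under the new measure the coefficients of $U$ have linear growth uniformly in $N$, so the expectation of $\int_0^TU\,dt$ is bounded in $N$. The densities thus have bounded entropy and are uniformly integrable. Hence $\E\exp((f*U)_T)=\exp((\chi*g)_T)$, which determines the law.
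\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Existence is \cite[Theorem 3.6]{ALP19}. Let $\kappa$ be a Lipschitz constant of $b$, so that $\beta_i(v):=b_i(v)+\kappa v_i\ge0$. Let $\lfloor t\rfloor$ be the last point of the grid $\{lT/N\}$ not exceeding $t$. Consider the delayed system
\begin{equation}\label{eq:delay}
U^i=V^i_0+K_i*\big((\beta_i(U_{\lfloor t\rfloor})-\kappa U^i)\,dt+\nu_i\sqrt{U^i}\,dW^i\big),\qquad\langle W\rangle_t=\rho\,t .
\end{equation}
Condition a nonnegative solution on its history at a grid point. On the next interval $U^i$ solves an equation as in Lemma \ref{lem:scalar}(ii), whose input is determined by the history through \eqref{eq:restart}. By Proposition \ref{prop:factor} and Theorem \ref{thm:main} the conditional law of $(U,W)$ on that interval is unique. Hence \eqref{eq:delay} is unique in law. It remains to show that every solution $V$ is close to a solution of \eqref{eq:delay}.

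For unknown $\R^d$-valued processes $G,H$ put, coordinatewise,
\[
Y=V+G^+,\qquad\bar U=(Y-H^+)^+,\qquad e_t=\beta(\bar U_{\lfloor t\rfloor})-\beta(V_t),
\]
and consider
\begin{align*}
G^i&=K_i*\big(((e^i)^+-\kappa(G^i)^+)\,dt+\nu_i(\sqrt{Y^i}-\sqrt{V^i})\,dW^i\big),\\
H^i&=K_i*\big(((e^i)^--\kappa(H^i)^+)\,dt+\nu_i(\sqrt{Y^i}-\sqrt{\bar U^i})\,dW^i\big).
\end{align*}
The coefficients are continuous in the paths of $(V,G,H)$ and have linear growth. If we delay $(G,H)$ by $1/m$ in the coefficients, the system can be solved step by step on the given space. The resulting laws of $(V,W,G,H)$ are tight. Along a convergent subsequence the stochastic integrals converge by \cite{KP91}, and we can pass to the limit in the equations integrated over time. This gives a weak solution in which $(V,W)$ has the given law and $W$ is a martingale for the joint filtration.

By Lemma \ref{lem:scalar}(i), $G\ge0$ and $H\ge0$. The process $U=V+G-H$ therefore satisfies $\bar U=U^+$, and it solves \eqref{eq:delay} with $U^+$ inside $\beta$ and the square root. The same lemma shows that $U\ge0$. Moreover
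\[
\E|U^i_t-V^i_t|\le\E[G^i_t+H^i_t]\le\int_0^tK_i(t-s)\,\E\big|\beta_i(U_{\lfloor s\rfloor})-\beta_i(V_s)\big|\,ds .
\]
Gronwall's inequality for Volterra equations yields
\[
\sup_t\E|U_t-V_t|\le c\,\sup_t\E|V_t-V_{\lfloor t\rfloor}|,
\]
with $c$ independent of $N$. The right hand side tends to zero as $N\to\infty$. So the finite dimensional laws of $V$ are the limits of those of \eqref{eq:delay}.
\end{proof}

\subsection{Adding a non-affine rough component}

The volatility of an elliptic component can be turned into a correlation. Such a component may therefore depend on the entire state.

Let $P^1,\dots,P^d$ be factors and let $g:[0,T]\to\R^q$ be continuous. Let $K\in L^2([0,T];\R^{q\times m})$ be such that its convolution with a Brownian motion has a continuous version. Let $a$ be a bounded, locally H\"older continuous map from $\R^q\times E$ to the positive definite matrices of size $m+n$. We assume that its diagonal blocks of sizes $m,n_1,\dots,n_d$ are $a^0,I,\dots,I$, where $a^0$ is arbitrary.

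\begin{theorem}\label{thm:elliptic}
There exists a continuous adapted process $(Y,M,X,W)$ such that $(X^i,W^i)$ has law $P^i$, $(M,W)$ is a martingale starting at zero, and
\[
Y=g+K*dM,\qquad d\langle(M,W)\rangle_t=a(Y_t,X_t)\,dt .
\]
Its law is unique.
\end{theorem}

\begin{proof}
Choose $c>0$ with $a^0\le c^2I/2$. Given a solution, adjoin an independent Brownian motion $W'$ and put
\[
N=\int(I-c^{-2}a^0)^{1/2}\,dW',\qquad B^\pm=c^{-1}M\pm N,\qquad Y^\pm=g+c\,K*dB^\pm .
\]
Both $B^+$ and $B^-$ are Brownian motions. Thus $(Y^+,B^+)$ and $(Y^-,B^-)$ have a fixed Gaussian law, which is a factor, and $Y=(Y^++Y^-)/2$.

The covariation density of $(B^+,B^-,W)$ arises from $\operatorname{diag}(a,I-c^{-2}a^0)$ by a constant invertible change of coordinates. It is therefore a correlation function of $(Y^+,Y^-,X)$ that satisfies Assumption \ref{ass:rho}. So every solution comes from a coupling of these $d+2$ factors. Conversely, every such coupling gives a solution with $M=c(B^++B^-)/2$. Theorem \ref{thm:main} yields the assertion.
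\end{proof}

\begin{remark}
Without the factors $X$ this is a Volterra counterpart of the theorem of Han \cite{Han26}. The point here is that $Y$ may interact with degenerate components. For instance, two rough Heston variances may have correlation $\tanh(Y_t)$, where $Y$ is a rough process whose own volatility depends on $Y$ and on both variances.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AE19a} E.~Abi Jaber and O.~El Euch. Markovian structure of the Volterra Heston model. \emph{Statist. Probab. Lett.} 149 (2019), 63--72.

\bibitem{AE19b} E.~Abi Jaber and O.~El Euch. Multifactor approximation of rough volatility models. \emph{SIAM J. Financial Math.} 10 (2019), 309--349.

\bibitem{ALP19} E.~Abi Jaber, M.~Larsson and S.~Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.} 29 (2019), 3155--3200.

\bibitem{BP03} R.~F.~Bass and E.~A.~Perkins. Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains. \emph{Trans. Amer. Math. Soc.} 355 (2003), 373--405.

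\bibitem{BJ26} A.~Bourdon and T.~Jeannin. Moments in rough Bergomi and boundary attainment in rough Heston. arXiv:2606.07482, 2026.

\bibitem{CDP15} W.-K.~Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015), 643--689.

\bibitem{Che02} A.~S.~Cherny. On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.} 46 (2002), 406--419.

\bibitem{CT19} C.~Cuchiero and J.~Teichmann. Markovian lifts of positive semidefinite affine Volterra-type processes. \emph{Decis. Econ. Finance} 42 (2019), 407--448.

\bibitem{CT20} C.~Cuchiero and J.~Teichmann. Generalized Feller processes and Markovian lifts of stochastic Volterra processes: the affine case. \emph{J. Evol. Equ.} 20 (2020), 1301--1348.

\bibitem{ER19} O.~El Euch and M.~Rosenbaum. The characteristic function of rough Heston models. \emph{Math. Finance} 29 (2019), 3--38.

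\bibitem{ES85} H.~J.~Engelbert and W.~Schmidt. On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985), 287--314.

\bibitem{FGW26} M.~Friesen, S.~Gerhold and K.~Wiedermann. Boundary behaviour of the Volterra square-root process. arXiv:2606.07290, 2026.

\bibitem{GO26} B.~G\"unther and L.~Overbeck. Affine Volterra covariance processes and application to commodity markets. arXiv:2609.24548, 2026.

\bibitem{Ham23} Y.~Hamaguchi. Weak well-posedness of stochastic Volterra equations with completely monotone kernels and non-degenerate noise. arXiv:2310.16030, 2023.

\bibitem{Han26} Y.~Han. Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime. arXiv:2611.07310, 2026.

\bibitem{Hub26} F.~Huber. Pathwise non-uniqueness of the rough CIR and the rough Heston model. arXiv:2612.01310, 2026.

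\bibitem{JY77} J.~Jacod and M.~Yor. \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38 (1977), 83--125.

\bibitem{KP91} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{Lan10} A.~Langnau. A dynamic model for correlation. \emph{Risk}, April 2010.

\bibitem{LR02} Y.~Le Jan and O.~Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.} 30 (2002), 826--873.

\bibitem{MS15} L.~Mytnik and T.~S.~Salisbury. Uniqueness for Volterra-type stochastic integral equations. arXiv:1502.05513, 2015.

\bibitem{Nad97} N.~Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 537--549.

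\bibitem{Neu26} E.~Neuman. Pathwise nonuniqueness in the rough Heston model. arXiv:2612.02277, 2026.

\bibitem{Nev76} J.~Neveu. Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien. \emph{Ann. Inst. H. Poincar\'e Sect. B} 12 (1976), 105--109.

\bibitem{SV79} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Tsi75} B.~Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{Tsi04} B.~Tsirelson. Nonclassical stochastic flows and continuous products. \emph{Probab. Surv.} 1 (2004), 173--298.

\bibitem{YW71} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
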